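# The Complexity of Computing the Similarity Between Moving Curves and Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two moving curves can be compared by matching them at every moment, with a matching that changes continuously over time. Buchin, Ophelders and Speckmann computed the resulting Fréchet distance in polynomial time when the timestamps are aligned in advance. They left open whether the problem is in NP when timestamps may be realigned. We show that computing this distance to a prescribed accuracy is PSPACE-complete, even for two rigid curves that move along a line at constant speeds. We also show that their algorithm has no analogue for moving surfaces. In $\mathbb R^3$, even with aligned timestamps, the distance is not computable, and no algorithm approximates it within a certain constant factor.

## 1 Introduction

A glacier front or a heart wall has a shape, and this shape changes over time. To compare two recordings of such an object, one has to decide which of their points correspond. The correspondence should respect the shape at every moment, and it should not jump as time passes. Buchin, Ophelders and Speckmann [5] formalized this requirement by *dynamic matchings*.

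Their main algorithm compares moving curves in polynomial time, provided that the two clocks agree. In practice two processes rarely unfold at the same pace, and many moving objects are surfaces. In this paper we determine what it costs to drop either restriction.

**Definitions and Notation.** A *moving curve* is a map $A:[0,P]\times[0,T]\to\mathbb R^d$ that interpolates rational values at the integer grid points bilinearly. A *moving surface* is a map $A:S\times[0,T]\to\mathbb R^d$, with $S=[0,P]^2$, that interpolates such values trilinearly. Numbers are written in binary, and the norm is Euclidean unless stated otherwise.

A *dynamic matching* has the form $\mu(p,s)=(\pi_s(p),\tau(s))$. Here $\tau$ is an increasing homeomorphism of $[0,T]$. The map $\pi_s$ is an orientation-preserving homeomorphism of $[0,P]$ or $S$ that fixes the corners and depends continuously on $s$. The *cost* of $\mu$ is
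$$\max_{p,s}\ \|A(p,s)-B(\pi_s(p),\tau(s))\|.$$
The *asynchronous dynamic Fréchet distance* $D_{\rm async}(A,B)$ is the infimum of this cost. The *synchronous dynamic Fréchet distance* $D_{\rm sync}(A,B)$ is the infimum over the matchings with $\tau(s)=s$.

**Related Work.** The Fréchet distance between static curves is computable in polynomial time [2]. Between static surfaces it is NP-hard [4, 8], even for real-valued surfaces [6]. Alt and Buchin [1] proved it upper semi-computable. Nayyeri and Xu gave approximation algorithms [16] and then proved decidability [17], and Neumann [18] proved computability in the bit model.

For moving curves, $D_{\rm sync}$ can be computed in $O(P^3T\log P\log(PT))$ time, while approximating $D_{\rm async}$ within a factor below $1.5$ is NP-hard [5]. That paper asks whether a piecewise-linear $\tau$ of polynomial size always suffices, which would place $D_{\rm async}$ in NP. We are not aware of an earlier answer, or of earlier bounds for dynamic matchings of moving surfaces.

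Our reductions borrow several ideas. The first is built on the mountain climbing problem [9, 20], and its nested folds resemble the crooked chains of the pseudo-arc [3]. It starts from the reconfiguration problem of Gopalan et al. [10] and decodes by majority, as is done for gap versions of reconfiguration [11, 13]. The second reduction uses Minsky's counter machines [15] in an arithmetic form going back to Conway [7]. Its switches are in the spirit of constraint logic [12].

### 1.1 Results

| Objects | Dynamic matchings | Complexity |
|---|---|---|
| moving curves | synchronous | polynomial [5] |
| moving curves | asynchronous | PSPACE-complete (Theorems 2 and 8) |
| moving surfaces in $\mathbb R^3$ | synchronous | not computable (Theorem 15) |

In Section 2 we approximate $D_{\rm async}$ for moving curves to any additive error in polynomial space.

Section 3 gives the matching lower bound. For every fixed $\gamma>0$, approximation within a factor $1+P^{-\gamma}$ is PSPACE-hard, already in $\mathbb R^1$ with $T=1$. Hence the decision problem is not in NP unless NP = PSPACE. We also show, unconditionally, that $\tau$ may need exponentially many pieces.

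In Section 4 we turn to moving surfaces. Each pair of snapshots can be compared by the algorithms cited above. Nevertheless, we show that it is undecidable whether good matchings of the snapshots can be chosen continuously. This holds with a constant gap, and for meshes with a fixed number of vertices per timestamp.

## 2 Asynchronous Dynamic Matchings

We draw $\tau$ and $\pi_s$ as paths, as in a freespace diagram. A path is *monotone* if both of its coordinates are nondecreasing.

**Lemma 1.** *Let $(s(\theta),t(\theta))$ be a monotone path from $(0,0)$ to $(T,T)$. Let $\Gamma_\theta$ be a continuous family of parameterized monotone paths from $(0,0)$ to $(P,P)$. If $\|A(x,s(\theta))-B(y,t(\theta))\|\le\varepsilon$ for all $\theta$ and all $(x,y)$ on $\Gamma_\theta$, then $D_{\rm async}(A,B)\le\varepsilon$.*

*Proof.* Replace every path by a convex combination with the diagonal path. All coordinates become strictly increasing, so the new paths define a matching. Let the weight of the diagonal tend to zero and use uniform continuity. ∎

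**Theorem 2.** *Given moving curves $A,B$ and a rational $\eta>0$, we can compute $D_{\rm async}(A,B)$ up to additive error $\eta$ in polynomial space, under the $L^1$, $L^2$ or $L^\infty$ norm.*

*Proof.* Compute a Lipschitz constant $\Lambda$ of $\|A(x,s)-B(y,t)\|$ with respect to the maximum norm on $(x,y,s,t)$. Choose $h=2^{-k}\le\eta/(2\Lambda)$.

We define a directed graph. A node is a triple $(s,t,\Gamma)$, where $s,t\in h\mathbb Z\cap[0,T]$ and $\Gamma$ is a monotone polyline from $(0,0)$ to $(P,P)$ with at most $2P$ vertices, all in $(h\mathbb Z)^2$. Its cost is the maximum of $\|A(x,s)-B(y,t)\|$ along $\Gamma$. This function is convex on each cell of the integer grid, so the cost can be compared with a rational in polynomial time.

Parameterize polylines by $x+y$. There is an edge from $(s,t,\Gamma)$ to $(s',t',\Gamma')$ if $s'-s,\,t'-t\in\{0,h\}$ and the polylines are pointwise within $h$ in the maximum norm. Let $D_h$ be the least possible maximum node cost on a path from a node with $s=t=0$ to one with $s=t=T$. Interpolating linearly along such a path and applying Lemma 1 gives $D_{\rm async}\le D_h+\Lambda h$.

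Conversely, take any matching. Replace the graph of $\pi_s$ by the polyline through its endpoints and its crossings with the $2P-2$ interior grid lines. By convexity this does not increase the cost, and the sorted list of vertices depends continuously on $s$. Sample $s$ so finely that $s$, $\tau(s)$ and all vertices change by less than $h$ between samples. Round all these numbers down to multiples of $h$. This increases the cost by at most $\Lambda h$.

For consecutive rounded polylines, each point $z$ of one is within $h$ of some point $z'$ of the other. The point $z+(e,-e)$ of the other polyline is coordinatewise comparable with $z'$, which gives $|e|\le h$. So we have obtained a path in the graph, and $D_h\le D_{\rm async}+\Lambda h$.

Nodes have polynomially many bits. By Savitch's theorem [19] and binary search, we can approximate $D_h$ within $\eta/2$ in polynomial space. ∎

## 3 Hardness

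Suppose that two curves on a line move at almost the same high speed. By running one clock ahead of the other, a matching can shift the curves back and forth relative to each other. The total amount of shifting is limited by the speeds. We let each full swing of the shift perform one step of a reconfiguration problem, and we make invalid steps so long that no matching can afford one.

### 3.1 Reconfiguration in Lockstep

An instance of LOCKSTEP has variables $x_1,\dots,x_n$ with values in $\{0,1,2\}$, and $m$ *conflicts*. A conflict forbids a combination $x_i=v$, $x_j=w$ with $i\ne j$. An assignment is *valid* if it contains no conflict. Every variable has a *twin*, and all combinations of different values for two twins are conflicts.

A *solution* is a sequence of valid assignments that starts with $x_1=0$ and ends with $x_1=2$. In each step, every variable changes by at most one.

**Lemma 3.** *Deciding whether a LOCKSTEP instance has a solution is PSPACE-hard.*

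*Proof.* Given a 3-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether single flips lead from one to the other through satisfying assignments [10]. We may assume that no clause is a tautology.

Represent each Boolean variable by a variable whose values $0,1,2$ mean false, undecided and true. A value of another variable *requires* a literal if it conflicts with the two values that do not make the literal true. For each clause $\ell_1\vee\ell_2\vee\ell_3$, add variables $y,z$ and forbid $y=z=1$. Let $y=0$ require $\ell_1$, let $z=0$ require $\ell_2$, and let each of $y=2$ and $z=2$ require $\ell_3$. Add a variable $x_1$ whose value $0$ requires the initial assignment and whose value $2$ requires the target. Finally, add the twins, which simply copy their partners.

A valid assignment gives a partial truth assignment all of whose completions satisfy the formula. These completions are connected by flips. Consecutive assignments of a solution have a common completion. So a solution yields a flip sequence.

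Conversely, consider the cyclic sequence $(0,1),(1,0),(2,1),(1,2)$ of values of $(y,z)$. Its members require only $\ell_1,\ell_2,\ell_3,\ell_3$, respectively, and consecutive members are one step apart. So a clause can move from any true literal to any other. Given a flip sequence, first set $x_1=1$. Before each flip, move every clause to a literal that is true both before and after it, and then perform the flip in two steps. Finally set $x_1=2$. ∎

### 3.2 The Curves

For a positive integer $K$, put
$$H=(24K+12)(mK+1),\qquad E=n+\log_3H .$$
We take the least $K$ with $K>12E$, which is polynomial in $n$. Make $K$ copies of every variable, indexed by $\mathbb Z_K$.

For every conflict $x_i=v$, $x_j=w$ and every $\sigma\in\mathbb Z_K$, we create a *zone*. The $mK$ zones have *centers* at the multiples of $24K+12$ strictly between $0$ and $H$. Each zone has $2K$ *folds*, named $(k,0)$ and $(k,1)$ for $k\in\mathbb Z_K$. Their *radii* are $6,12,\dots,12K$, in any order. Folds are owned as follows.

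- Value $v$ of copy $k$ of $x_i$ owns fold $(k,0)$. The two other values of this copy own fold $(k,1)$.
- Value $w$ of copy $k+\sigma$ of $x_j$ owns fold $(k,1)$.

So a value of a copy owns at most one fold per zone. Its *slope* is a curve in $\mathbb R$ that rises from $0$ to $H$, with one interruption for each fold that it owns. At a fold with center $c$ and radius $r$, it rises to $c+r$, drops to $c-r$, and resumes rising.

The *mountain* of a copy consists of five slopes. It goes up and down along the slope of value $0$, up and down along the slope of value $1$, and up along the slope of value $2$. The first slope is extended to start at $-2$, and the last to end at $H+2$. Consecutive slopes meet in two *summits* at height $H$ and two *valleys* at height $0$.

Number the mountains $1,\dots,G$. Let $\delta=H+4$ and $o_g=10\delta g$. We define two static curves $a$ and $b$, both from $0$ to $o_{G+1}$.

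- The curve $b$ traverses the mountains in order, with mountain $g$ translated by $o_g$. It uses straight *connecting edges* before, between and after them. The *height* of a point of mountain $g$ is its value minus $o_g$.
- The curve $a$ has six *spikes* in place of mountain $g$. The odd spikes go from $o_g$ to $o_g+\delta-D$ and back. The even spikes go from $o_g$ to $o_g-\delta+D$ and back. There is a constant edge before and after every spike. We set $D=0$ for the second and fifth spike of each copy of $x_1$, and $D=2$ otherwise.

Repeat vertices so that both curves have $P$ edges. With $\beta=3^{n+K}H$ and $\alpha=\beta+H+4$, define for $s,t\in[0,1]$
$$A(p,s)=a(p)-2+\alpha s,\qquad B(q,t)=b(q)+\beta t .$$
Then $A(p,s)-B(q,t)=a(p)-b(q)+u$, where $u=-2+\alpha s-\beta t$ is the *level*.

Along a monotone path from $(s,t)=(0,0)$ to $(1,1)$, the level goes from $-2$ to $H+2$. Its total variation is at most $\alpha+\beta\le3\beta$. Conversely, every piecewise-linear motion from $-2$ to $H+2$ of total variation at most $2\beta$ arises in this way. Advance $s$ while the level rises and $t$ while it falls, and finally advance both at constant level.

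### 3.3 From Assignments to a Matching

**Lemma 4.** *If the instance has a solution, then $D_{\rm async}(A,B)\le\delta$.*

*Proof.* We put a *climber* on each mountain and move all climbers so that their height equals the level.

Fix a valid assignment, and put each climber at the foot of a slope of its assigned value. In every zone these slopes contain exactly $K$ different folds. Indeed, if $x_i=v$ then $x_j\ne w$, so only the folds $(k,0)$ occur. Otherwise only the folds $(k,1)$ occur.

Let their radii be $r_1<\dots<r_K$, and let $r_0=0$. We define motions $W_l$ of the level from $c-r_l$ to $c+r_l$ that stay between these two values. The motion $W_0$ is constant. To define $W_l$, extend $W_{l-1}$ monotonically at both ends to a motion $V$ from $c-r_l$ to $c+r_l$. Then perform $V$ forward, backward and forward.

A climber whose fold has radius $r_l$ can follow $W_l$, using the three edges of its fold in turn. A climber with a smaller fold or no fold can follow $V$ by induction, and hence also $W_l$. By induction, $W_l$ has length at most $3^l\cdot2r_l$. Treating the zones one after another, all climbers ascend their slopes while the level travels at most $3^KH$. They can descend in the same way.

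Take a solution with at most $3^n$ assignments. For each assignment, the climbers ascend slopes of their values. Except for the last assignment, they then descend on slopes of the same values, choosing the side that leads to a slope of their next value.

Before all this, the level rises from $-2$ to $0$. The climbers of the copies of $x_1$ follow it on their first slopes, while the others wait at height $0$. At the end the level rises from $H$ to $H+2$. The climbers of the copies of $x_1$ follow it on their last slopes, while the others wait at height $H$. The total variation is at most $2\beta$.

At each moment, take on each mountain the two summits, the two valleys, and the climber's position counted twice. Sort these six points along the curve, and match the whole $l$-th spike to the $l$-th point. The points move continuously. Summits have odd rank and valleys have even rank, apart from ties with the climber.

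An odd spike is within $\delta$ of its point if that point has height at least $u-D$. An even spike is within $\delta$ if the height is at most $u+D$. These conditions hold for $0\le u\le H$. They also hold in the initial phase, where every second spike with $D=0$ is matched to the climber, and in the final phase, where every fifth spike with $D=0$ is.

Match the constant edges to the remaining parts of the mountains, and match the connecting edges linearly. Heights and levels lie in $[-2,H+2]$, so this costs at most $H+4=\delta$. Lemma 1 completes the proof. ∎

### 3.4 From a Matching to Assignments

Fix a matching of cost less than $\delta+1$. The first vertices of $a$ and $b$ are matched, so $|u|<\delta+1$ at all times. Call the images of the spike tips *walkers*. A walker of mountain $g$ has a value within $3\delta+2$ of $o_g$. It therefore lies on that mountain or on an adjacent connecting edge. We regard these two edges as parts of the first and last slope.

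The six walkers of a mountain move continuously and keep their order. Call the odd ones *up-walkers* and the even ones *down-walkers*. Their heights satisfy
$$\text{height}>u-D-1\ge u-3\quad\text{(up-walkers)},\qquad \text{height}<u+D+1\le u+3\quad\text{(down-walkers)}.$$
In particular, an up-walker can be in a valley only if $u<3$. A down-walker can be on a summit only if $u>H-3$.

A *crossing* is a minimal closed time interval in which $u$ moves from $3$ to $H-3$ or from $H-3$ to $3$. There are finitely many crossings, and they alternate in direction. A slope is *engaged* in a crossing if, throughout the crossing, it carries an up-walker and a down-walker, with the up-walker nearer to its low end.

**Lemma 5.** *On each mountain, every crossing engages a slope, and consecutive crossings engage two slopes that are equal or adjacent. For copies of $x_1$, the first crossing engages the first slope and the last crossing engages the last slope.*

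*Proof.* Consider a time interval in which $u\le H-3$. The summits cut the mountain into three parts, and the down-walkers stay in their parts. If the second walker is in the first part, then so is the first walker. In that case every crossing in the interval engages the first slope.

Otherwise, two consecutive down-walkers share a part, which consists of two slopes meeting in a valley. During a crossing, the up-walker between them avoids the valley, so it stays on one slope. One of the two down-walkers is farther from the valley on that slope. So every crossing in the interval engages one of these two slopes.

Intervals with $u\ge3$ are symmetric, with valleys in place of summits and the fifth walker in place of the second. Every crossing, and every pair of consecutive crossings, lies in an interval of one of the two kinds.

For a copy of $x_1$, the second walker starts at height below $-1$, so it starts on the first slope. Moreover $u\le H-3$ until the end of the first crossing. The last crossing is symmetric. ∎

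**Lemma 6.** *If the slopes engaged in a crossing contain $f$ different folds of a zone with center $c$, then the level traverses $[c-3,c+3]$ at least $3^f$ times. In particular, $f\le K+E$.*

*Proof.* Consider one such fold, of radius $r$. Suppose that the level moves from $c-r-3$ to $c+r+3$ within the crossing. Order the slope from its low end.

At the start, the down-walker has height below $c-r$. So it comes before the top vertex of the fold, and so does the up-walker. At the end, the up-walker has height above $c+r$, so it has passed the bottom vertex of the fold. When it passed that vertex, $u<c-r+3$. At an earlier moment the down-walker passed the top vertex, and then $u>c+r-3$.

Thus each traversal of $[c-r-3,c+r+3]$ contains three traversals of $[c-r+3,c+r-3]$. For downward traversals, reverse time. The radii are distinct multiples of $6$, so we can apply this to the folds in order of decreasing radius. This gives $3^f$ traversals of $[c-3,c+3]$. Hence $6\cdot3^f\le3\beta$, which implies $f\le K+E$. ∎

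**Lemma 7.** *If $D_{\rm async}(A,B)<\delta+1$, then the instance has a solution.*

*Proof.* Fix a crossing. Let $C(i,v)\subseteq\mathbb Z_K$ be the set of copies of $x_i$ that have an engaged slope of value $v$. For each $i$, these three sets cover $\mathbb Z_K$ by Lemma 5.

Consider the zone of a conflict $x_i=v$, $x_j=w$ and a shift $\sigma$. For every $k$, at least one of the folds $(k,0)$ and $(k,1)$ lies on an engaged slope. Both do if $k\in C(i,v)$ and $k+\sigma\in C(j,w)$. By Lemma 6, this happens for at most $E$ values of $k$. Summing over $\sigma$ gives
$$|C(i,v)|\cdot|C(j,w)|\le KE<K^2/12 .\tag{1}$$

Let $x_{i'}$ be the twin of $x_i$, and choose $v$ with $|C(i',v)|\ge K/3$. By (1), the two sets $C(i,v')$ with $v'\ne v$ each have fewer than $K/4$ elements. So for more than half of the copies of $x_i$, all engaged slopes have value $v$. Assign $x_i=v$. By (1), the resulting assignment is valid.

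For consecutive crossings, the two majorities for $x_i$ share a copy. By Lemma 5, the two values of $x_i$ differ by at most one. By the same lemma, $x_1=0$ in the first crossing and $x_1=2$ in the last. ∎

**Theorem 8.** *For every fixed $\gamma>0$, it is PSPACE-hard to approximate the asynchronous dynamic Fréchet distance within a factor $1+P^{-\gamma}$. This holds for two curves in $\mathbb R^1$ that translate at constant speeds, with $T=1$. Computing the distance to a prescribed accuracy is PSPACE-complete.*

*Proof.* The construction takes polynomial time. By Lemmas 3, 4 and 7, it is PSPACE-hard to distinguish distance at most $\delta$ from distance at least $\delta+1$. The number $\delta$ is polynomial in $n$, so we can repeat vertices until $P>\delta^{1/\gamma}$. Membership is Theorem 2. ∎

**Corollary 9.** *There are moving curves for which every matching with piecewise-linear $\tau$ and cost below $D_{\rm async}+1$ has $2^{P^{\Omega(1)}}$ pieces in $\tau$.*

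*Proof.* Take solvable instances, without the padding of Theorem 8, so that $P$ is polynomial in $K$. Here $D_{\rm async}=\delta$: the upper bound is Lemma 4, and for the lower bound we append to $a$ a final vertex with value $o_{G+1}+2$. Its distance from the last vertex of $b$ is $|u+2|$, which is at most $\delta$ in Lemma 4 and equals $\delta$ at the final time.

In any crossing, the engaged slopes contain at least $K$ folds of each zone. By Lemma 6 the level traverses one interval $3^K$ times. The level is linear wherever $\tau$ is, so $\tau$ has at least $3^K$ pieces. ∎

## 4 Moving Surfaces

A synchronous matching of moving surfaces moves every arc drawn on one surface across the other, and disjoint arcs stay disjoint. Such arcs can block each other, and they can store an integer as a winding number. We use them to build a counter machine in the plane. In Section 4.4 we enforce the rules of this machine by distances in $\mathbb R^3$.

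### 4.1 Counter Graphs

A *counter graph* is a finite graph without loops, with the following data. Each vertex $c$ has a *phase* $\varphi(c)\in\{0,\frac12\}^2$. Each edge $e$ from $c$ to $c'$ has a *displacement* $\Delta(e)\in\{0,\pm\frac12\}^2$ with $\varphi(c')\equiv\varphi(c)+\Delta(e)\pmod1$. Some edges with zero displacement, between vertices of phase $(0,0)$, *test* counter 1 or counter 2.

A *configuration* is a triple $(c,x_1,x_2)$ with $(x_1,x_2)\in\varphi(c)+\mathbb Z^2$. An edge can be traversed in either direction, which adds or subtracts its displacement. An edge that tests counter $i$ can be traversed only if $x_i=0$.

**Lemma 10.** *There is a counter graph with a vertex $c_0$ of phase $(0,0)$ for which it is undecidable, given $n\ge0$, whether $(c_0,n,0)$ can reach $(c_0,0,0)$.*

*Proof.* There is a program with two counters for which halting from given initial values is undecidable [15]. Each instruction either increments a counter, or branches on whether a counter is zero and decrements it if not. Number the instructions $0,\dots,L-1$. We may assume that the program halts only at instruction $0$, with both counters empty.

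Encode instruction $\ell$ and counter values $p,q$ as $L(z-1)+\ell$, where $z=2^p3^q$. A step multiplies $z$ by $2$, $3$, $\frac12$, $\frac13$ or $1$, depending only on $\ell$ and $z\bmod6$. So the step function extends to a map $g:\mathbb Z\to\mathbb Z$ with $g(0)=0$ and
$$g(6Lk+j)=a_jk+b_j\qquad(0\le j<6L),$$
where $a_j\ne0$ and $b_j$ are integers. It is undecidable whether the orbit of a given $n\ge0$ contains $0$.

Attach to $c_0$ a cycle that adds $(1,-1)$. For each $j$, create a vertex $v_j$ with a cycle that adds $(-6L,a_j)$. Join $c_0$ to $v_j$ by a path that first tests counter 2 and then adds $(-j,b_j)$. Also join $v_j$ to $c_0$ by an edge that tests counter 1. All additions are carried out in half steps.

An excursion from $c_0$ to $v_j$ that returns the way it came changes nothing, because the test forces zero net turns around the cycle. The other excursions connect exactly the configurations $(c_0,n,0)$ and $(c_0,0,g(n))$ with $n\equiv j\pmod{6L}$. So at $c_0$, the sum $x_1+x_2$ can be changed from $n$ to $g(n)$ or back, and in no other way. The orbit of $n$ contains $0$ if and only if the orbit of $g(n)$ does. The lemma follows. ∎

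We fix this counter graph. Nothing in the construction below depends on $n$, except for the number of times that one short sequence is repeated.

### 4.2 Strings and Rules

The *strings* are disjoint horizontal segments in the interior of $S$. *Marked points* cut each string into closed pieces, which belong alternately to its *upper part* and its *lower part*. A *placement* is an embedding of the strings into a second copy of $S$. We describe this copy as the plane and scale it at the end.

A *rule* demands that a string, or one of its two parts, avoids a compact *forbidden set*. A *pin* demands that an end of a string lies in a small disk. A *frame* is a finite set of rules and pins. A *run* of a sequence of frames is a continuous motion of placements that obeys the frames during consecutive closed time intervals.

**Switches.** A *switch* is a plane tree that consists of a segment, the *base*, and two or three disjoint polygonal trees $F_1,F_2,\dots$, the *walls*. Each wall is attached by one perpendicular edge to an interior point of the base, its *root*. The roots appear in order along the base. Let $N$ be a thin open regular neighborhood of the switch. Let $F_j^+$ be $F_j$ with its root edge extended through the base up to $\partial N$.

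The string of the switch has as many pieces $X_1,X_2,\dots$ as there are walls. Its ends are pinned inside $N$ at the ends of the base. Its rules are:

- the string avoids $\partial N$;
- the odd pieces avoid $F_j^+$ for odd $j$;
- the piece $X_2$ avoids $F_2^+$.

The *sign* of a wall is upper or lower, according to the part that has to avoid it. Consecutive walls have opposite signs, and we may choose the sign of one wall freely.

Draw narrow open bands across $N$ along the base: one before the first root, one between any two consecutive roots, and one after the last. The wall $F_j$ is *active* if some subarc of the string joins the two bands next to its root within $N\setminus F_j^+$. Being active is an open condition on the placement.

Every cross-cut from $F_j$ to $\partial N$ separates these two bands in $N\setminus F_j^+$. So such a subarc runs all the way around $F_j$, along both sides of each edge. Strings are disjoint, so two walls of different switches that cross transversally are never both active.

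**Lemma 11.** *In a placement that obeys the rules and pins of a switch, some wall is active. Moreover, there are such placements that follow the base except for a detour around one wall $F_j$. The placement for $F_j$ can be moved to the one for $F_{j+1}$ while obeying the rules and staying close to the base, $F_j$ and $F_{j+1}$.*

*Proof.* The string lies in $N$ and reaches the midlines of the bands for the first time in their natural order. This gives consecutive subarcs, one for each wall. If no wall is active, the $j$-th subarc meets $F_j^+$ in some point $z_j$. The point $z_1$ is in no odd piece, so $z_1\in X_2$. Since $z_2\notin X_2$, it lies beyond $X_2$. With two walls this is impossible. With three walls it forces $z_3\in X_3$, which is forbidden.

In the placement for $F_j$, let the string cross $F_i^+$ with the piece $X_{i+1}$ for $i<j$, and with $X_{i-1}$ for $i>j$. This obeys the rules. To pass to $F_{j+1}$, push $X_j$ out along $F_{j+1}$ until it goes around that wall. Then slide the marked point between $X_j$ and $X_{j+1}$ back along both detours, to just before the root of $F_j$. Finally withdraw the detour around $F_j$, which now belongs to $X_{j+1}$. ∎

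We say that the string *covers* the walls around which it makes such a detour.

**The selector.** Take a rooted plane tree in which the root has two children and every other node has at most two. The leaves of one subtree of the root correspond to the vertices of the counter graph, and those of the other subtree to its edges.

Replace each node by a switch with one wall for each incident tree edge. At a node of degree three, the middle wall points to the parent. Draw the two walls of a tree edge along that edge so that they cross once. Each leaf gets a second wall, its *output*, which we identify with the corresponding vertex or edge.

Choose the signs from the root downward so that crossing walls have the same sign. Subdividing the edge to a leaf flips the sign of its output. We use this to make all outputs upper.

The outputs leave the tree toward the right as $x$-monotone curves, with all edges above all vertices. They first pass through a strip in which any two of them cross, *except* for a vertex and an incident edge, which stay disjoint. To arrange this, treat the pairs one at a time. Reorder the edges among themselves and the vertices among themselves until the pair is adjacent, and then swap the pair twice. After the strip, the outputs continue as horizontal *trunks*, the edges at heights above $10$ and the vertices at heights below $-10$.

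**The wheels.** Between the two groups of trunks we place one *wheel* for each counter. Their centers are at height $0$ and at distance $20$ from each other. We use polar coordinates $(r,\theta)$ around each center, with angles measured in full turns and $\theta=0$ pointing right.

The wheel is the annulus $W_i=\{2<r<6\}$, and its string is the *tail*. One end of the tail, the *anchor*, is pinned in the disk of radius $0.1$ around $(2.5,\frac14)$. The other end, the *tip*, is a marked point and forms the entire upper part. The *wheel rules* demand that the tail avoids $\partial W_i$ and that the tip avoids the circle $r=5$.

For a vertex $c$, let $I_i(c)=\{\varphi_i(c)\}$. For an edge $e$ leaving $c$, let $I_i(e)$ be the interval of angles between $\varphi_i(c)$ and $\varphi_i(c)+\Delta_i(e)$. Each output $\omega$ gets a *chord* on each wheel, as follows.

1. Widen $I_i(\omega)$ on both sides, by $\frac1{32}$ for a vertex and by $\frac1{16}$ for an edge.
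2. The chord runs radially inward from $r=7$ at one end of the widened interval, follows the interval along a circle, and returns radially to $r=7$.
3. The circle has radius $4$ for a vertex, radius $1$ for an edge that tests counter $i$, and radius $3$ for any other edge.

A vertical *stem* joins the chord to its trunk. For a vertex, the stem goes down from the lower end of the chord. For an edge, it goes up from an end of the chord in the upper half-plane. If there is no such end, it goes up from the point $(3,\frac14)$ of the chord.

Every output is now a tree. A vertex and an incident edge are still disjoint. Their chords are nested, their stems lie in opposite half-planes, and each stem lies in $r\ge7$ or on the ray $\theta=\frac14$.

Finally, make all walls polygonal and perturb them into general position. Walls then cross transversally, never three in one point, and never on a circle $r=2,5,6$ or on a ray $\theta=0$. Choose the neighborhoods $N$ so thin that their closures overlap only near these crossings.

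**The frames.** Every frame contains the wheel rules and all pins defined so far. In addition we use the following sets of rules.

- $R_i$: tail $i$ avoids the segment $\{\theta=0,\ 2\le r\le6\}$.
- $Z_I$: the rule $R_2$ holds, and tip 1 avoids $\{\theta\in I,\ 5\le r\le6\}$.
- $M$: the rules of all switches.
- $M^*$: the rules $M$ hold, and the whole string of the output $F=c_0$ avoids $F^+$. This makes $c_0$ active.

The frame *Start* has $R_1$ and $R_2$, and it pins both tips near $(5.5,\frac12)$. For input $n$ we use the sequence
$$\textit{Start},\ \ Z_{\{0\}},\ \ \big(Z_{[0,1/2]},\,Z_{\{1/2\}},\,Z_{[1/2,1]},\,Z_{\{0\}}\big)^n,\ \ Z_{\{0\}}\cup M^*,\ \ M,\ \ M^*\cup R_1\cup R_2 .\tag{2}$$
Of any two consecutive frames, one is *stronger*. It contains the pins of the other, and it forbids every pair of a string point and a location that the other forbids.

### 4.3 Runs

**Lemma 12.** *If (2) has a run, then $(c_0,n,0)$ can reach $(c_0,0,0)$.*

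*Proof.* Each tail stays in its wheel, and each tip stays in $r>5$. Lift the angle along tail $i$ to $\mathbb R$, starting near $\frac14$ at the anchor. Let $\theta_i$ be its value at the tip. It varies continuously, and it lies in $(0,1)$ whenever $R_i$ holds.

The *reading* of wheel $i$ at phase $\varphi$ is the largest number in $\varphi+\mathbb Z$ below $\theta_i$. Suppose that, during some time interval, $\theta_i$ avoids the angles between $\varphi$ and $\varphi+\Delta$ modulo $1$, where $\Delta\in\{0,\pm\frac12\}$. Then the readings at $\varphi$ and at $\varphi+\Delta$ are constant, and the second equals the first plus $\Delta$. Applied to the frames $Z_I$, this shows that the readings at phase $0$ are $(n,0)$ when $M$ comes into force. They are $(0,0)$ at the end of the run.

While $M$ holds, some output is active. Indeed, the root has an active wall by Lemma 11. The wall of the child that crosses it is then inactive, so that child has another active wall, and so on down to a leaf. Two different outputs that are active together do not cross, so they are a vertex and an incident edge.

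Suppose that $\omega$ is active. Its string runs along the whole chord on wheel $i$, on a side that is free of the stem. This path has both ends outside $W_i$. Within $W_i$, it separates the anchor from all points with $r\ge5$ and $\theta\in I_i(\omega)$. The tail cannot cross it, so $\theta_i$ avoids $I_i(\omega)$ modulo $1$. If $\omega$ tests counter $i$, then the path crosses the annulus on both sides of the ray $\theta=0$. In that case the whole tail avoids this ray, and the reading at phase $0$ is $0$.

Being active is an open condition. By compactness, we can divide the period in which $M$ holds into finitely many closed intervals, each with an output that is active throughout. We can take $c_0$ as the first and the last of these outputs. After merging repetitions, they alternate between vertices and incident edges. Label each vertex with the readings at its phases. By the above, this gives a legal walk from $(c_0,n,0)$ to $(c_0,0,0)$. ∎

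Call $N$ the *home* of the string of a switch, and $W_i$ the home of tail $i$.

**Lemma 13.** *There are $\rho>0$ and an initial placement, both independent of $n$, with the following property. If $(c_0,n,0)$ can reach $(c_0,0,0)$, then (2) has a piecewise smooth run from this placement in which*

- *every string stays in its home;*
- *every rule is obeyed with a margin of at least $\rho$;*
- *pinned ends sit at the centers of their disks, and nothing moves near a disk while its pin is in force.*

*Proof.* Each tail is a smooth graph $\theta(r)$ over $2.5\le r\le5.5$. We take $\theta(r)=\frac14$ for $r\le2.7$ and $\theta(r)=\theta_i$ for $r\ge2.8$, monotone in between. We can turn $\theta_i$ freely by changing this spiral. Initially $\theta_i=\frac12$, and the other strings follow their bases.

While counter $i$ has value $x_i$, we keep $\theta_i\in[x_i+\frac14,x_i+\frac34]$. Before adding $\Delta_i$, we turn to $\theta_i=x_i+\frac12+\frac12\Delta_i$. This angle is opposite to the middle of the interval that must be avoided, and it is also admissible for the new value $x_i+\Delta_i$. In this way we pass through the frames $Z_I$ and reach the counter values $(n,0)$.

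We say that an output is *selected* if the switches on the path from the root to its leaf cover their walls toward this output, and all other switches cover the wall toward their parent. The covered walls are then disjoint. During the last frame $Z_{\{0\}}$, we push out the strings so that $c_0$ is selected.

Now follow the walk in the counter graph, selecting its vertices and edges in turn. Consecutive outputs lie in different subtrees of the root. To pass from one to the next, apply Lemma 11 as follows. Work up the path from the new leaf, and let each switch change from the wall toward its parent to the wall toward the new output. Then change the root. Finally work down the path to the old leaf, and let each switch change to the wall toward its parent.

At all times the covered walls are disjoint, since the only covered outputs are a vertex and an incident edge. The tails avoid the covered chords and stems by the choice of $\theta_i$. In particular, at a test we have $x_i=0$, so the whole tail has angles in $[\frac14,\frac12]$. The walk ends at $(c_0,0,0)$, so the last frame is obeyed.

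The switches use only finitely many different motions, and the margins of the tails do not depend on their winding. So a uniform $\rho$ exists. ∎

### 4.4 Embedding in $\mathbb R^3$

We give each string point a *color* on the unit sphere. The first surface maps string points to their colors. The second surface stays very close to the origin, but at each location it is pushed slightly away from the colors that are forbidden there. Tall spikes enforce the pins.

**Lemma 14.** *There are numbers $0<\varepsilon_0<\varepsilon_1$, and continuous maps $A_f,B_f:S\to\mathbb R^3$ for each frame $f$, with the following property. Let $A$ and $B$ hold each frame of (2) for one unit of time, and interpolate linearly between consecutive frames. If $(c_0,n,0)$ can reach $(c_0,0,0)$, then $D_{\rm sync}(A,B)\le\varepsilon_0$. Otherwise $D_{\rm sync}(A,B)\ge\varepsilon_1$.*

*Proof.* **Colors.** Let $\kappa=(\kappa_1,\kappa_2):S\to S$ be a product of continuous nondecreasing surjections. Choose them to fix every coordinate of a string end or marked point, and to be constant near these coordinates. Then $\kappa$ maps each piece onto itself and collapses a neighborhood of each marked point to that point. Moreover, $\kappa(x)=\kappa(x')$ whenever $x$ is close to a string and $x'$ is its nearest point on that string.

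On each string choose a continuous function $\eta$ into $[-1,1]$ that is nonnegative on the upper part and nonpositive on the lower part. We require $|\eta(x)|=1$ unless $\kappa(x)$ is a marked point.

Let there be $m$ switches. Give their strings the numbers $\xi=10,20,\dots,10m$, and give the tails the numbers $\pm100m$. The color of a string point $x$ is $(\xi,\eta(x))\in\mathbb R^2$.

**Separating colors by disks.** Fix a frame and a location $y$. A color is *forbidden* at $y$ if a rule keeps a point of that color away from $y$. Each string whose closed home contains $y$ *needs* the following colors:

- all its colors, if none of its forbidden sets contains $y$;
- $(\xi,-1)$, if only its upper part is kept away from $y$;
- $(\xi,1)$, if only its lower part is kept away from $y$;
- none, if the whole string is kept away from $y$.

We claim that some open disk, possibly empty, contains all forbidden colors while its closure contains no needed color.

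By general position, at most two strings are restricted at $y$. If two are, then a third string can have $y$ in its closed home only if it is a tail and the other two belong to switches. If both restrictions concern a part only, then the two parts have the same sign. This is because crossing walls have the same sign, and tips and outputs are upper. By symmetry, assume that the restricted parts are upper.

If one string $\xi$ is restricted, take the disk with center $(\xi,1)$ and radius $\frac32$ for a part, or radius $3$ for the whole string. If two strings $\xi,\xi'$ are restricted, let $\bar\xi=(\xi+\xi')/2$ and choose as follows.

| Restricted | Center | Boundary passes through |
|---|---|---|
| part of $\xi$, part of $\xi'$ | $(\bar\xi,1)$ | $(\xi',-\frac12)$ |
| all of $\xi$, part of $\xi'$ | $(\xi,1)$ | $(\xi',-\frac12)$ |
| all of $\xi$, all of $\xi'$ | $(\bar\xi,1)$ | $(\xi',-2)$ |

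These disks treat $\xi$ and $\xi'$ correctly. If both belong to switches, the radius is at most $10m$, so the colors of the tails are outside. This proves the claim, using finitely many disks in total.

Scale the color plane down and map it to the unit sphere by inverse stereographic projection, so that all colors and disks lie within angle $\pi/8$ of the north pole. Write $a(x)$ for the color of $x$ on the sphere. The disk of $y$ becomes a cap $\{z:\langle z,b_y\rangle>1\}$, with $b_y=0$ for the empty disk. By compactness there is $\chi>0$ such that $\langle z,b_y\rangle\ge1+\chi$ for all forbidden colors $z$. Needed colors satisfy $\langle z,b_y\rangle\le1$.

**The maps.** Extend $a$ to $S$ by $a(x)=\lambda(x)a(x')$. Here $x'$ is the nearest string point, and $\lambda$ is a continuous function into $[0,1]$ that equals $1$ on the strings and vanishes outside a thin neighborhood of them.

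Around each location $y$, take a ball of radius less than $\rho$ that meets only those closed homes and forbidden sets that contain $y$. Use a partition of unity subordinate to these balls to average the vectors $b_y$ into a continuous map $b_f:S\to\mathbb R^3$. It has two properties.

(i) If frame $f$ keeps $x$ away from $y$, then $\langle a(x),b_f(y)\rangle\ge1+\chi$. Indeed, every ball that contains $y$ has its center in the same forbidden set.

(ii) Suppose that a homeomorphism $h$ keeps the strings in their homes and obeys the rules of $f$ with margin $\rho$. Then $\langle a(x),b_f(h(\kappa(x)))\rangle\le1$ for all $x\in S$.

To see (ii), it suffices to consider a string point $x$ and a ball around some $y$ that contains $h(\kappa(x))$. Then $y$ is in the closed home of the string. If a rule keeps a set $X$ of this string away from $y$, then $\kappa(x)\notin X$ by the margin. So $X$ is a part, $x$ lies in the other part, and $|\eta(x)|=1$. In every case the color of $x$ is needed at $y$.

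Give each pin its own unit vector $v$ within angle $\pi/8$ of the north pole. The *spike* of the pin is $Qv$ times a continuous function into $[0,1]$ that equals $1$ at the center of its disk and vanishes outside the disk. Let $\Sigma_f$ be the sum of the spikes of the pins of $f$. The disks are pairwise disjoint. They miss the forbidden sets of every frame that contains their pin or is adjacent to such a frame in (2).

Extend the initial placement of Lemma 13 to a homeomorphism $h_0$ of $S$ that fixes the boundary. Let $C\ge1$ bound all $\|b_f\|$, and let $\zeta=\min\{\chi/C^2,\,1/(2C)\}$. Define
$$A_f(x)=a(x)+\Sigma_f(h_0(\kappa(x))),\qquad B_f(y)=\Sigma_f(y)-\zeta\,b_f(y),$$
$$\varepsilon_0^2=1+2\zeta+\zeta\chi,\qquad\varepsilon_1^2=1+2\zeta+2\zeta\chi .$$

**A walk gives a cheap matching.** Take the run of Lemma 13, and pause it during the interpolations. By the isotopy extension theorem [14, Chapter 8], it extends to homeomorphisms $h_t$ of $S$ that start at $h_0$ and fix the boundary. We can cut off the extension so that $h_t\circ h_0^{-1}$ fixes every disk whose spike is present at time $t$. The spikes then cancel, and by (ii),
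$$\|A(x,t)-B(h_t(\kappa(x)),t)\|^2=\|a+\zeta b\|^2\le1+2\zeta+\zeta^2C^2\le\varepsilon_0^2 .$$
During an interpolation, $b$ is a convex combination of two maps that both satisfy (ii), so the bound holds there too. Since $\kappa$ is a uniform limit of homeomorphisms that fix the corners, $D_{\rm sync}\le\varepsilon_0$.

**A cheap matching gives a walk.** Consider a matching of cost less than $\varepsilon_1$, and restrict it to the strings.

The first surface maps a pinned end $x$ to $a(x)+Qv$. Outside the disk of that pin, the second surface is within $\frac12$ of a ray in a different direction. For large $Q$, all pins are therefore obeyed.

Suppose that $x$ is matched to a location $y$ that is forbidden for it. There is no spike at $y$, so $A-B=a+\zeta b+\Sigma$, where $\Sigma$ is the spike term of $A$. We have $\langle\Sigma,a+\zeta b\rangle\ge0$, because $\Sigma$ makes an angle of at most $\pi/4$ with the unit vector $a$, and $\|\zeta b\|\le\frac12$. By (i),
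$$\|A-B\|^2\ge\|a+\zeta b\|^2\ge1+2\zeta(1+\chi)=\varepsilon_1^2,$$
a contradiction.

During an interpolation, the same arguments apply to the pins and rules of the weaker frame, since both frames impose them. So the matching yields a run of (2), and Lemma 12 applies. ∎

**Theorem 15.** *There is a constant $c>1$ such that no algorithm approximates the synchronous dynamic Fréchet distance between moving surfaces in $\mathbb R^3$ within a factor $c$. This holds even if $P$ is a fixed constant and the mesh at every timestamp is taken from a fixed finite set.*

*Proof.* There are finitely many maps $A_f$ and $B_f$, and they do not depend on $n$. Approximate them within $(\varepsilon_1-\varepsilon_0)/6$ by bilinear meshes with rational coordinates on a common grid. This changes the distance by at most $(\varepsilon_1-\varepsilon_0)/3$, so a constant gap remains. From this fixed list of meshes, the two moving surfaces for (2) can be computed from $n$. By Lemma 14, a sufficiently good approximation would decide the problem of Lemma 10. ∎

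## 5 Conclusion

The polynomial-time algorithm for dynamic matchings depends on both of its assumptions. If timestamps may be realigned, computing the distance between moving curves to a prescribed accuracy becomes PSPACE-complete. If curves are replaced by surfaces, the distance is no longer computable.

Our upper bound for curves is an approximation scheme, and we do not know whether the exact decision problem is in PSPACE. Our lower bound uses exponentially large speeds and has a gap of $1+P^{-\gamma}$. It remains open whether approximation within a constant factor is in NP.

For moving surfaces, the constant in Theorem 15 is close to one, and the surfaces intersect themselves. It would be interesting to know whether larger factors can be achieved by some algorithm, and whether the distance is computable for real-valued surfaces or moving terrains.

## References

1. H. Alt and M. Buchin. Can we compute the similarity between surfaces? *Discrete Comput. Geom.* 43, 2010.
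2. H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5, 1995.
3. R. H. Bing. A homogeneous indecomposable plane continuum. *Duke Math. J.* 15, 1948.
4. K. Buchin, M. Buchin, and A. Schulz. Fréchet distance of surfaces: some simple hard cases. In *Proc. ESA*, 2010.
5. K. Buchin, T. Ophelders, and B. Speckmann. Computing the similarity between moving curves. arXiv:1507.03819, 2015.
6. K. Buchin, T. Ophelders, and B. Speckmann. Computing the Fréchet distance between real-valued surfaces. In *Proc. SODA*, 2017.
7. J. H. Conway. Unpredictable iterations. In *Proc. Number Theory Conference*, Boulder, 1972.
8. M. Godau. *On the complexity of measuring the similarity between geometric objects in higher dimensions.* PhD thesis, Freie Universität Berlin, 1999.
9. J. E. Goodman, J. Pach, and C. K. Yap. Mountain climbing, ladder moving, and the ring-width of a polygon. *Amer. Math. Monthly* 96, 1989.
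10. P. Gopalan, P. G. Kolaitis, E. Maneva, and C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.* 38, 2009.
11. V. Guruswami, Karthik C. S., P. Manurangsi, X. Ren, and K. Wu. On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140.
12. R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoret. Comput. Sci.* 343, 2005.
13. S. Hirahara and N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. In *Proc. STOC*, 2024.
14. M. W. Hirsch. *Differential Topology.* Springer, 1976.
15. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
16. A. Nayyeri and H. Xu. On computing the Fréchet distance between surfaces. In *Proc. SoCG*, 2016.
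17. A. Nayyeri and H. Xu. On the decidability of the Fréchet distance between surfaces. In *Proc. SODA*, 2018.
18. E. Neumann. On the computability of the Fréchet distance of surfaces in the bit-model of real computation. arXiv:1711.02161, 2017.
19. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4, 1970.
20. J. V. Whittaker. A mountain-climbing problem. *Canad. J. Math.* 18, 1966.
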